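# Quasi-retracts and the FC-centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan proved that a finite-by-$\mathbb Z^m$ hyperbolically embedded subgroup is a quasi-retract. We give a necessary and sufficient condition for an arbitrary hyperbolically embedded subgroup to be a quasi-retract. If $G$ is hyperbolic relative to $H$, the condition is that $H\to H/\mathrm{FC}(H)$ extends to a homomorphism on $G$. The groups that are quasi-retracts in every hyperbolic embedding are exactly the FC-groups. These results come from an extension theorem for quasi-homomorphisms with noncommutative targets. We also characterize left quasi-split extensions of finitely generated groups by their monodromy and one Euler class, and we answer the three open questions of Wan's paper.

## 1. Introduction

A map $f\colon G\to L$ between groups is a *quasi-homomorphism* if its *defects* $d_f(x,y)=f(y)^{-1}f(x)^{-1}f(xy)$ form a finite set. A subgroup $H\le G$ is a *quasi-retract* if there is a quasi-homomorphism $r\colon G\to H$ with $\{h^{-1}r(h):h\in H\}$ finite. An exact sequence $1\to H\to G\to Q\to1$ is *left quasi-split* if $H$ is a quasi-retract of $G$. We write $H\hookrightarrow_h G$ if $H$ is hyperbolically embedded in $G$.

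### Previous results

Wan [W] proved the following.

* A finite-by-$\mathbb Z^m$ hyperbolically embedded subgroup is a quasi-retract. The proper quasi-retracts of the free group $F_2$ are its cyclic subgroups [W, Theorem 1.1].
* A sequence is left quasi-split if and only if it has a normalized quasi-homomorphic section $s$ with $\{[h,s(x)]:h\in H,\ x\in Q\}$ finite. In that case $G$ is quasi-isomorphic to $H\times Q$ [W, Theorem 1.4].
* In a left quasi-split sequence of finitely generated groups with $H$ centre-by-finite, $G$ has property (QT) or (PH) if and only if $Q$ does [W, Theorem 1.10].

Hull and Osin [HO] extend quasi-cocycles with values in normed modules from hyperbolically embedded subgroups. Tao [T] gives a more general extension criterion for real-valued quasimorphisms. Fujiwara and Kapovich [FK] describe quasi-homomorphisms with noncommutative targets after passing to a finite-index subgroup. A central extension with finitely generated kernel is left quasi-split exactly when its Euler class is bounded [FK, FMS, TW]. Heuer [He] studies quasi-homomorphic sections of non-central extensions.

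### New results

The *FC-centre* $\mathrm{FC}(L)$ is the subgroup of elements with finite conjugacy class, and $L$ is an *FC-group* if $\mathrm{FC}(L)=L$. Call a subgroup $\Delta\le\mathrm{FC}(L)$ *small* if it is finitely generated and normal in $L$. A homomorphism $\rho\colon G\to L/\Delta$ then has an Euler class $e(\rho)\in H^2(G;\Delta^{\rm ab}\otimes\mathbb R)$, defined in Section 2. Groups are not assumed finitely generated unless we say so.

**Theorem A.** *Let $H\hookrightarrow_h G$, and let $\kappa\colon H\to H/\mathrm{FC}(H)$ be the quotient map.*

1. *The following are equivalent.*
   * *(a) $H$ is a quasi-retract of $G$.*
   * *(b) For some small subgroup $\Delta$ of $H$, the map $H\to H/\Delta$ extends to a homomorphism $\rho\colon G\to H/\Delta$ with $e(\rho)$ bounded.*
   * *(c) $\kappa$ extends to a homomorphism $G\to H/\mathrm{FC}(H)$ that lifts to some quasi-homomorphism $G\to H$.*
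2. *If $G$ is hyperbolic relative to $\{H,P_1,\dots,P_k\}$, then in (c) it suffices that the restriction of the homomorphism to each $P_j$ lifts.*
3. *If $G$ is hyperbolic relative to $H$, or if $H/\mathrm{FC}(H)$ is a hyperbolic (possibly finite) group, then $H$ is a quasi-retract if and only if $\kappa$ extends to a homomorphism $G\to H/\mathrm{FC}(H)$.*

Part 3 covers all virtually abelian $H$. For example, a cusp subgroup of a finite-volume real hyperbolic manifold is a quasi-retract exactly when the map onto its finite holonomy group extends to the whole fundamental group. Corollary 4.3 extends Wan's result on $F_2$ to all hyperbolic groups.

**Theorem B.** *For a group $L$ the following are equivalent.*

* *(a) $L$ is an FC-group.*
* *(b) Whenever $H\hookrightarrow_h G$, every quasi-homomorphism $H\to L$ extends to a quasi-homomorphism $G\to L$.*
* *(c) $L$ is a quasi-retract of every group in which it is hyperbolically embedded.*

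The finitely generated FC-groups are the finite-by-$\mathbb Z^m$ groups. So Wan's theorem is the finitely generated case of (a)$\Rightarrow$(c). Theorem B removes finite generation and proves the converse.

Both theorems rest on the next one. Call a quasi-homomorphism to $L$ *tame* if its defects lie in $\mathrm{FC}(L)$. Surjective quasi-homomorphisms are tame.

**Theorem C.** *Let $\{H_1,\dots,H_k\}\hookrightarrow_h G$, and let $f_i\colon H_i\to L$ be tame quasi-homomorphisms. Suppose that the induced homomorphisms $H_i\to L/\mathrm{FC}(L)$ extend to one homomorphism $\bar\rho\colon G\to L/\mathrm{FC}(L)$, and that either*

1. *$\bar\rho$ lifts to a quasi-homomorphism $G\to L$, or*
2. *$G$ is hyperbolic relative to $\{H_1,\dots,H_k\}$.*

*Then there is a tame quasi-homomorphism $f\colon G\to L$ such that $f|_{H_1}=f_1$ and each set $\{f(h)f_i(h)^{-1}:h\in H_i\}$ is finite.*

For normal subgroups, we replace the existence of a special section in [W, Theorem 1.4] by conditions on two invariants of the extension.

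**Theorem D.** *Let $1\to H\to G\to Q\to1$ be an exact sequence of finitely generated groups, with monodromy $\mu\colon Q\to\mathrm{Out}(H)$. It is left quasi-split if and only if*

* *(i) each element of $\mu(Q)$ is represented by an automorphism that is the identity on a finite-index subgroup of $H$, and*
* *(ii) the Euler class of the central extension $1\to Z(H)\to C_G(H)\to\ker\mu\to1$ is represented by a cocycle with finitely many values.*

*Condition (i) forces $\mu(Q)$ to be finite. If $Z(H)$ is finite or $Q$ is hyperbolic, then (i) implies (ii).*

The last theorem removes the centre-by-finite hypothesis from [W, Theorem 1.10] and answers Questions 2–4 of [W]. The definitions are recalled in Section 6.

**Theorem E.**

1. *Property (PH), and property (QT) for finitely generated groups, are invariant under quasi-isomorphism.*
2. *In a left quasi-split sequence of finitely generated groups, $G$ has (QT), respectively (PH), if and only if both $H$ and $Q$ do.*
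3. *For every countable group $H$, the group $H*\mathbb Z$ has (PH′). Neither (PH) nor (PH′) passes to retracts, even among finitely presented groups.*
4. *If $H$ is a normal quasi-retract of $G$ and $G'\le G$ has finite index, then $H\cap G'$ need not be a quasi-retract of $G'$.*

## 2. Tame quasi-homomorphisms

For expressions $a,b\in L$ depending on parameters, write $a\approx b$ if $ab^{-1}$ stays in a finite subset of $\mathrm{FC}(L)$ as the parameters vary.

Every finite subset of $\mathrm{FC}(L)$ lies in a finite subset closed under inversion and conjugation, and hence in a small subgroup. It follows that $\approx$ is an equivalence relation. It is preserved by inverses and by products with boundedly many factors.

A map $f$ is a tame quasi-homomorphism if and only if $f(xy)\approx f(x)f(y)$. In that case every map $f'\approx f$ is also a tame quasi-homomorphism. Moreover, for each fixed $n$ and signs $\epsilon_i=\pm1$,
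$$g_1^{\epsilon_1}\cdots g_n^{\epsilon_n}=1\quad\Longrightarrow\quad f(g_1)^{\epsilon_1}\cdots f(g_n)^{\epsilon_n}\approx1.\tag{2.1}$$

The following facts are essentially in [FK, §2] and [W, §§2–3].

**Lemma 2.1.**

* *(a) A quasi-homomorphism $f\colon G\to L$ with $L=f(G)B$ for a finite set $B$ is tame.*
* *(b) If $\beta\colon L\to L$ is a quasi-homomorphism and $\{g^{-1}\beta(g)\}$ is finite, then $\beta\approx\mathrm{id}$.*
* *(c) If $[G:H]<\infty$ and $G=H\,\mathrm{FC}(G)$, then there is a quasi-retraction $r\colon G\to H$ with $r\approx\mathrm{id}_G$.*

*Proof.* (a) Expanding $f(xyz)$ in two ways gives
$$f(z)^{-1}d_f(x,y)f(z)=d_f(y,z)\,d_f(x,yz)\,d_f(xy,z)^{-1}.$$
So each defect has finitely many conjugates under $f(G)B=L$.

(b) Write $\beta(g)=g\,a(g)$. Then $h^{-1}a(g)h=a(gh)\,d_\beta(g,h)^{-1}a(h)^{-1}$, which lies in a fixed finite set.

(c) Choose a right transversal $T\subset\mathrm{FC}(G)$ containing $1$, and put $r(ht)=h$. Then $r\approx\mathrm{id}_G$, so $r$ is a quasi-homomorphism. ∎

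By (a) and (b), every quasi-retraction onto $H$ is tame and can be redefined to be the identity on $H$. We always assume this has been done.

Let $\Delta$ be a small subgroup of $L$. Since $\Delta$ is a finitely generated FC-group, its commutator subgroup is finite [Ne]. Put $V=\Delta^{\rm ab}\otimes\mathbb R$. The natural homomorphism $v\colon\Delta\to V$ has finite kernel, and its image is a lattice. Thus a subset of $\Delta$ is finite if and only if its image in $V$ is bounded. The centralizer $C_L(\Delta)$ has finite index, so $L/\Delta$ acts on $V$ through a finite group. Fix an invariant inner product.

Let $\rho\colon G\to L/\Delta$ be a homomorphism, and let $G$ act on $V$ through $\rho$. For a set-theoretic lift $f\colon G\to L$ of $\rho$ and a map $q\colon G\to V$, put
$$\omega_f(x,y)=v\big(f(x)f(y)f(xy)^{-1}\big),\qquad \delta q(x,y)=q(x)+x\,q(y)-q(xy).$$
By associativity, $\omega_f$ is a cocycle. Every other lift has the form $af$ with $a\colon G\to\Delta$, and direct expansion gives
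$$\omega_{af}=\omega_f+\delta(v\circ a).\tag{2.2}$$
Define $e(\rho)=[\omega_f]\in H^2(G;V)$. It is *bounded* if it has a bounded representative.

**Lemma 2.2.** *If $\omega_f+\delta q$ is bounded, there is $a\colon G\to\Delta$ such that $v\circ a-q$ is bounded and $af$ is a tame quasi-homomorphism. Consequently, $\rho$ lifts to a quasi-homomorphism if and only if $e(\rho)$ is bounded.*

*Proof.* A lift $f'$ is a quasi-homomorphism exactly when $\omega_{f'}$ is bounded, and it is then tame. Since $v(\Delta)$ is a lattice, we can choose $a$ with $v\circ a-q$ bounded. Now apply (2.2). ∎

The central case of this lemma is in [FK, §2.4].

## 3. An extension principle

Let $\mathbb F(S)$ be the free group on a possibly infinite alphabet $S$. Let $\pi\colon\mathbb F(S)\to G$ be a surjective homomorphism, and let $\Gamma$ be the associated Cayley graph. A *relation* is a word in $S^{\pm1}$ that represents $1\in G$.

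**Theorem 3.1.** *Suppose that $\Gamma$ is hyperbolic, and let $\varphi\colon\mathbb F(S)\to L$ be a homomorphism. The following are equivalent.*

* *(a) There is a tame quasi-homomorphism $f\colon G\to L$ with $f(\pi(s))\approx\varphi(s)$ for $s\in S$.*
* *(b) For every $n$, $\varphi$ maps the relations of length at most $n$ into a finite subset of $\mathrm{FC}(L)$.*

*When these hold, $f$ can be chosen so that $f\circ\pi$ agrees with $\varphi$ modulo the normal closure of $\varphi(\ker\pi)$.*

The proof maximizes a functional over paths, with a penalty for length. This technique comes from Epstein–Fujiwara [EF] and Neumann–Reeves [NR], and Tao [T] used it on relative Cayley graphs. We apply it equivariantly to the module $V$ determined by the images of the relations.

*Proof.* (a)$\Rightarrow$(b) follows from (2.1). Assume (b).

**Step 1: linearization.** There is $n_0$ such that each relation $w$ is, in $\mathbb F(S)$, a product of at most $|w|$ conjugates of relations of length at most $n_0$. This is Dehn's algorithm [BH, III.Γ.2.6]. It uses only that $k$-local geodesics do not close up for large $k$, so $S$ need not be finite.

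By (b), the normal closure $\Delta$ of $\varphi(\ker\pi)$ is therefore small. The map $\varphi$ induces a homomorphism $\rho\colon G\to L/\Delta$. Take $V$ and $v$ as in Section 2, and put $\theta=v\circ\varphi\colon\ker\pi\to V$. Then $\theta(wrw^{-1})=\pi(w)\theta(r)$. Since $G$ acts isometrically on $V$, there is $M\ge0$ with
$$\|\theta(r)\|\le M|r|\qquad\text{for every relation } r.$$

Choose a word $w_g$ representing each $g\in G$, with $w_1$ empty. Put $f_0(g)=\varphi(w_g)$ and $\omega=\omega_{f_0}$, so that $\omega(g,h)=\theta(w_gw_hw_{gh}^{-1})$. For an edge path $p$ from $x$ to $y$ with label $w$, put
$$I(p)=\theta(w_x\,w\,w_y^{-1}).$$
This is additive under concatenation and changes sign under reversal. For closed paths, $\|I(p)\|\le M|p|$. The identity
$$w_{gx}\,w\,w_{gy}^{-1}=(w_gw_xw_{gx}^{-1})^{-1}\cdot w_g(w_x\,w\,w_y^{-1})w_g^{-1}\cdot(w_gw_yw_{gy}^{-1})$$
gives
$$I(gp)=gI(p)+\omega(g,y)-\omega(g,x).\tag{3.1}$$

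**Step 2: maximization.** Put $C=M+1$. For a unit vector $u\in V$, define
$$m_u(x,y)=\sup\{\langle I(p),u\rangle-C|p| : p\text{ is an edge path from }x\text{ to }y\}.$$
Any two paths $p,p'$ from $x$ to $y$ satisfy $\|I(p)-I(p')\|\le M(|p|+|p'|)$. So the supremum is finite, and every such $p$ satisfies
$$|m_u(x,y)-\langle I(p),u\rangle|\le C|p|.\tag{3.2}$$

Call $p$ *$u$-optimal* if it attains the supremum to within $1$. Let $p'$ be a subpath of a $u$-optimal path, with endpoints at distance $d$. Replacing $p'$ by a geodesic increases the functional by at least $C(|p'|-d)-M(|p'|+d)$. This increase is at most $1$, so $|p'|\le(2M+1)d+1$. Hence optimal paths are quasi-geodesics, with constants independent of $u$.

By thinness of triangles and the Morse lemma, there is $R$ with the following property. For any vertices $x,y,z$, some vertex $o$ lies within $R$ of every optimal path joining two of them. Inserting a detour to $o$ and back into an optimal path from $x$ to $y$ gives the first inequality in
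$$m_u(x,y)-1-2CR\ \le\ m_u(x,o)+m_u(o,y)\ \le\ m_u(x,y).\tag{3.3}$$
The second follows by concatenation. The same inequalities hold for each ordered pair from $x,y,z$.

Put $J_u(x,y)=\frac12\big(m_u(x,y)-m_u(y,x)\big)$. Adding the estimates (3.3) around the triangle, the terms involving $o$ cancel by antisymmetry. We obtain
$$|J_u(x,y)+J_u(y,z)+J_u(z,x)|\le\tfrac32(1+2CR).\tag{3.4}$$
By (3.1),
$$J_{gu}(gx,gy)=J_u(x,y)+\langle\omega(g,y)-\omega(g,x),\,gu\rangle.\tag{3.5}$$

**Step 3: averaging and rounding.** Let $\Phi$ be the finite image of $G$ in $O(V)$, and let $(e_j)$ be an orthonormal basis of $V$. Define
$$J(x,y)=\frac1{|\Phi|}\sum_{k\in\Phi}\sum_j J_{ke_j}(x,y)\,ke_j .$$
Each $(ke_j)_j$ is an orthonormal basis. So (3.5) and (3.2) give
$$J(gx,gy)=gJ(x,y)+\omega(g,y)-\omega(g,x),\qquad \|J(x,y)-I(p)\|\le C|p|\dim V,\tag{3.6}$$
where $p$ is any path from $x$ to $y$.

Put $q(g)=J(1,g)$. Since $\omega(g,1)=0$, we have
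$$\omega(g,h)+\delta q(g,h)=J(1,g)+J(g,gh)+J(gh,1),$$
which is bounded by (3.4). Lemma 2.2 gives a tame quasi-homomorphism $f=af_0$ lifting $\rho$, with $v\circ a-q$ bounded.

Finally, let $s\in S$ and $g=\pi(s)$, and let $e$ be the edge labelled $s$ from $1$ to $g$. Then $f(g)\varphi(s)^{-1}\in\Delta$, and its image in $V$ is $v(a(g))-I(e)$. By (3.6), this is bounded independently of $s$. Hence $f(\pi(s))\approx\varphi(s)$. ∎

**Corollary 3.2.** *If $N\le\mathrm{FC}(L)$ is normal in $L$ and $L/N$ is a hyperbolic group, then $L\to L/N$ has a quasi-homomorphic section.*

*Proof.* Apply Theorem 3.1 to a finite generating set of $L/N$, with $\varphi$ sending each generator to a lift. ∎

For finitely generated abelian $N$, this is [NR, Theorem 3.1].

## 4. Hyperbolically embedded subgroups

We recall the definition from [DGO]. Let $X\subset G$ be such that the alphabet $S=X\sqcup H_1\sqcup\dots\sqcup H_k$ generates $G$, and let $\Gamma$ be its Cayley graph. For $h\in H_i$, let $\hat d_i(1,h)\in[0,\infty]$ be the least length of a path from $1$ to $h$ that uses no $H_i$-labelled edge with endpoints in $H_i$.

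Then $\{H_1,\dots,H_k\}\hookrightarrow_h G$ means that, for some $X$, the graph $\Gamma$ is hyperbolic and each set $\{h\in H_i:\hat d_i(1,h)\le n\}$ is finite. The group $G$ is hyperbolic relative to $\{H_i\}$ exactly when $X$ can be taken finite [DGO, Proposition 4.28]. Each member of a hyperbolically embedded family is itself hyperbolically embedded, as one sees by adding the other members to $X$.

### Proof of Theorem C

Define $\varphi(h)=f_i(h)$ for each letter $h\in H_i$. In case 1, let $F$ be a quasi-homomorphism lifting $\bar\rho$, and put $\varphi(x)=F(x)$ for $x\in X$. Note that $F$ is tame. In case 2, take $X$ finite and let $\varphi(x)$ be any lift of $\bar\rho(x)$.

In both cases $\varphi$ sends relations into $\mathrm{FC}(L)$. Let $B_n$ be the image of the set of relations of length at most $n$. We show by induction that $B_n$ is finite, starting from $B_0=\{1\}$. Let $w$ be a relation of length $n$, viewed as a closed path.

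*Suppose two of its edges are $H_i$-labelled and lie in the same left coset of $H_i$.* A cyclic permutation of $w$ only conjugates $\varphi(w)$. So we may assume $w=e_1u_1e_2u_2$, where $e_1,e_2$ are $H_i$-letters or their inverses, and $u_j$ represents an element $c_j\in H_i$. The word $u_jc_j^{-1}$ is a relation of length at most $n-1$, so $\varphi(u_j)\in B_{n-1}f_i(c_j)$. By induction and (2.1) for $f_i$,
$$\varphi(w)\approx\varphi(e_1)f_i(c_1)\varphi(e_2)f_i(c_2)\approx1 .$$

*Suppose there is no such pair of edges.* Let $h\in H_i$ be a letter occurring in $w$. Translate its edge so that it joins $1$ to $h$. The rest of the closed path then shows that $\hat d_i(1,h)\le n-1$. So all letters of $w$ outside $X$ belong to a finite set $Y_n$ that depends only on $n$.

In case 2, there are finitely many such words $w$. In case 1, we have $\varphi(s)\approx F(\pi(s))$ for $s\in X\cup Y_n$, so $\varphi(w)\approx1$ by (2.1) for $F$.

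Thus $B_n$ is finite. Theorem 3.1 gives a tame $f$ with $f|_{H_i}\approx f_i$ for all $i$. Redefining $f$ to equal $f_1$ on $H_1$ leaves it a tame quasi-homomorphism. ∎

### Proof of Theorem A

(1) Let $r$ be a quasi-retraction, and choose a small $\Delta$ containing its defects. Then $r$ induces a homomorphism $\rho\colon G\to H/\Delta$ extending the quotient map, and $e(\rho)$ is bounded by Lemma 2.2. This proves (a)$\Rightarrow$(b).

For (b)$\Rightarrow$(c), lift $\rho$ by Lemma 2.2 and compose $\rho$ with $H/\Delta\to H/\mathrm{FC}(H)$. For (c)$\Rightarrow$(a), apply case 1 of Theorem C with $k=1$ and $f_1=\mathrm{id}_H$.

(2) Apply case 2 of Theorem C to $\mathrm{id}_H$ and the given lifts on the $P_j$. These lifts are tame because they lift homomorphisms to $H/\mathrm{FC}(H)$.

(3) Necessity follows from (1). If $G$ is hyperbolic relative to $H$, sufficiency is (2) with $k=0$. If $H/\mathrm{FC}(H)$ is hyperbolic, every homomorphism to it lifts by Corollary 3.2, so (c) holds. ∎

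### Sharpness

**Lemma 4.1.** *Let $P$ be a group, let $p_1,\dots,p_k\in P\setminus\{1\}$, and let $\Sigma$ be an infinite simple group. There is a group $G$, generated by $P$ and two copies $\Sigma_1,\Sigma_2$ of $\Sigma$, that is hyperbolic relative to $\{P,\Sigma_1,\Sigma_2\}$ and satisfies*
$$G/\langle\!\langle\Sigma_1,\Sigma_2\rangle\!\rangle=P/\langle\!\langle p_1,\dots,p_k\rangle\!\rangle .$$

*Proof.* The group $\Sigma$ has an element whose square is nontrivial, and its conjugacy class is infinite. So we can choose $a_{jl}\in\Sigma_1$ and $b_{jl}\in\Sigma_2$, for $1\le j\le k$ and $1\le l\le20$, such that these elements and their inverses are pairwise distinct. Let $G$ be the quotient of $P*\Sigma_1*\Sigma_2$ by the relators
$$p_j\,a_{j1}b_{j1}\cdots a_{j,20}b_{j,20}.$$

Each relator has syllable length $41$. A piece of length at least $4$ would contain a whole letter $a_{jl}^{\pm1}$ or $b_{jl}^{\pm1}$ in its interior. Such a letter determines the relator and the position in it. So pieces have length at most $3$, and condition $C'(1/6)$ holds.

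A quotient of a free product by finitely many $C'(1/6)$ relators contains the factors [LS, §V.9] and is hyperbolic relative to them [O1, Chapter 1]. The last assertion is clear from the presentation. ∎

**Proof of Theorem B.** If $L$ is an FC-group, then every quasi-homomorphism to $L$ is tame and $L/\mathrm{FC}(L)$ is trivial. So case 1 of Theorem C gives (a)$\Rightarrow$(b). Extending $\mathrm{id}_L$ gives (b)$\Rightarrow$(c).

Suppose that $\ell\in L\setminus\mathrm{FC}(L)$. Let $\Sigma$ be an infinite simple group that does not embed in $L/\mathrm{FC}(L)$, for example a finitary alternating group of larger cardinality. Apply Lemma 4.1 with $P=L$ and $p_1=\ell$, so that $L\hookrightarrow_h G$.

Every homomorphism $G\to L/\mathrm{FC}(L)$ kills $\Sigma_1$ and $\Sigma_2$, and hence kills $\ell$. So none extends the quotient map, and $L$ is not a quasi-retract of $G$. ∎

**Example 4.2.** Let $H=\langle a,b\rangle$ be the integer Heisenberg group. Then $\mathrm{FC}(H)=Z(H)=\langle[a,b]\rangle$.

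First apply Lemma 4.1 with $P=H$ and $p_1=[a,b]$. The map $\kappa$ extends to a homomorphism that is trivial on $\Sigma_1$ and $\Sigma_2$. So $H$ is a quasi-retract by Theorem A(2). It is not a retract, since every homomorphism $G\to H$ kills $[a,b]$.

Next take $P=H*\mathbb Z^2$, where $\mathbb Z^2=\langle x,y\rangle$, with $p_1=a^{-1}x$ and $p_2=b^{-1}y$. Then $H\hookrightarrow_h G$ by transitivity [DGO, Proposition 4.35]. The map $\kappa$ has a unique extension to $G$, which sends $x$ to $\kappa(a)$ and $y$ to $\kappa(b)$. A quasi-retraction $r$ would satisfy
$$[a,b]^{n^2}=[r(x^n),r(y^n)]\approx1$$
by (2.1), which is false. So the lifting condition in Theorem A(1) cannot be dropped.

**Corollary 4.3.** *Let $G$ act acylindrically on a hyperbolic space, and let $H\le G$ have unbounded orbits. For example, $H$ may be any infinite subgroup of a hyperbolic group $G$.*

1. *If $H$ is not virtually cyclic, then $\mathrm{FC}(H)$ is finite, and $H$ is a quasi-retract if and only if $\kappa$ extends to a homomorphism on $G$.*
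2. *If $H$ is virtually cyclic, let $E$ be the maximal virtually cyclic subgroup containing it, and let $\varepsilon\colon E\to\{\pm1\}$ be the action on the ends of $E$. Then $H$ is a quasi-retract if and only if $\varepsilon(H)=\varepsilon(E)$ and $\varepsilon$ extends to a homomorphism $G\to\{\pm1\}$.*

Part 1 is essentially the rigidity theorem of Fujiwara–Kapovich and Osin (see [FK, §1]), and is included for completeness.

*Proof.* By [O2, Theorem 1.1], either $H$ contains two independent loxodromic elements, or it is virtually cyclic and contains a loxodromic element. Each loxodromic $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. This subgroup is hyperbolically embedded and contains the centralizer of every nonzero power of $g$ [DGO, Lemma 6.5, Theorem 6.8].

(1) For independent loxodromics $g_1,g_2\in H$, the group $\mathrm{FC}(H)$ lies in the finite group $E(g_1)\cap E(g_2)$. So if $\kappa$ extends, any lift of the extension that is the identity on $H$ is a quasi-retraction. The converse holds because quasi-retractions are tame.

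(2) Choose $z\in H$ generating an infinite normal subgroup of $E$. Then $eze^{-1}=z^{\varepsilon(e)}$ for $e\in E$. It follows that $\mathrm{FC}(E)=\ker\varepsilon$ and $\mathrm{FC}(H)=H\cap\ker\varepsilon$.

If $r\colon G\to H$ is a quasi-retraction, then $\chi=\varepsilon\circ r$ is a homomorphism with image $\varepsilon(H)$. For $e\in E$ and $n\in\mathbb Z$,
$$z^{\varepsilon(e)n}=r(ez^ne^{-1})\approx r(e)z^nr(e)^{-1}=z^{\chi(e)n}.$$
So $\chi|_E=\varepsilon$, and both conditions hold.

Conversely, if $\varepsilon$ extends, then $E$ is a quasi-retract of $G$ by Theorem A(3). If $\varepsilon(H)=\varepsilon(E)$, then $H$ is a quasi-retract of $E$ by Lemma 2.1(c). A composition of quasi-retractions is a quasi-retraction. ∎

## 5. Proof of Theorem D

Put $Q_0=\ker\mu$. Condition (ii) says that $C_G(H)\to Q_0$ has a quasi-homomorphic section.

**Condition (i) implies that $\mu(Q)$ is finite.** Represent the images of finitely many generators of $Q$ by automorphisms as in (i). Since $H$ is finitely generated, they all fix pointwise one characteristic finite-index subgroup $H_0$. Let $B\le\mathrm{Aut}(H)$ be the group they generate. Let $B_1\le B$ be the finite-index subgroup acting trivially on $H/H_0$.

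For $\alpha\in B_1$, put $z_\alpha(h)=\alpha(h)h^{-1}$. This element lies in $H_0$. It centralizes $H_0$, because $\alpha(h)$ and $h$ induce the same conjugation there. It depends only on $hH_0$, and
$$z_\alpha(hk)=z_\alpha(h)\,hz_\alpha(k)h^{-1},\qquad z_{\alpha\beta}=z_\alpha z_\beta .$$
We obtain a homomorphism $B_1\to H^1(H/H_0;Z(H_0))$ whose kernel consists of inner automorphisms. The target is abelian of finite exponent and $B_1$ is finitely generated, so the image is finite. Hence $\mu(Q)$ is finite.

In particular, if (i) holds and $Q$ is hyperbolic, then $Q_0$ is hyperbolic and Corollary 3.2 gives (ii). If $Z(H)$ is finite, (ii) is trivial.

**Necessity.** By [W, Theorem 1.4], there is a quasi-homomorphic section $s\colon Q\to G$ with $\{[h,s(x)]:h\in H,\ x\in Q\}$ finite. So each $s(x)$ has finitely many $H$-conjugates and centralizes a finite-index subgroup of $H$. This gives (i).

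Evaluating on a finite generating set of $H$ shows that the elements $s(x)$ induce only finitely many automorphisms of $H$. For $x\in Q_0$ we can therefore write $s(x)=a(x)\sigma(x)$, with $\sigma(x)\in C_G(H)$ and $a(x)$ in a fixed finite subset of $H$. Then
$$d_s(x,y)=a(y)^{-1}a(x)^{-1}a(xy)\,d_\sigma(x,y).$$
So $\sigma$ is a quasi-homomorphic section, which gives (ii).

**Sufficiency.** The normal subgroup $G_0=H\,C_G(H)$ is the preimage of $Q_0$, so it has finite index $m$. By (ii), there is a quasi-homomorphic section $\sigma\colon Q_0\to C_G(H)$, and we may assume $\sigma(1)=1$. Define $r_0\colon G_0\to H$ by $r_0(h\sigma(x))=h$. This is a quasi-retraction with defects in $Z(H)$. We construct a quasi-retraction on $G$ by averaging.

Let $N=\{g\in G:[H:C_H(g)]<\infty\}$. This is a normal subgroup containing $C_G(H)$, and $N\cap H=\mathrm{FC}(H)$. By (i), $G=HN$. So there is a homomorphism
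$$\bar\rho\colon G\to G/N\cong H/\mathrm{FC}(H),$$
and $r_0$ lifts $\bar\rho|_{G_0}$.

Choose coset representatives $t_1,\dots,t_m\in N$ for $G/G_0$. Since $G_0$ is finitely generated, $G$ is a quotient of $G_0*\mathbb F(t_1,\dots,t_m)$ by finitely many relators. These record the products $t_it_j$ and the action of the $t_i$ on generators of $G_0$.

Evaluate these relators in $H$, replacing each $g\in G_0$ by $r_0(g)$ and each $t_i$ by $1$. Because $\bar\rho(t_i)=1$, the values lie in $\mathrm{FC}(H)$. Let $\Delta$ be a small subgroup of $H$ containing these values and the defects of $r_0$. We obtain a homomorphism $\rho\colon G\to H/\Delta$ that kills each $t_i$ and agrees with $r_0$ modulo $\Delta$ on $G_0$.

Let $G$ act on the indices by $gt_iG_0=t_{g\cdot i}G_0$, and put $f_i(g)=r_0(t_{g\cdot i}^{-1}\,g\,t_i)$. Each $f_i$ lifts $\rho$. Since $r_0$ is tame,
$$f_{g'\cdot i}(g)\,f_i(g')\approx f_i(gg').$$
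Choose any lift $f$ of $\rho$ with $f|_H=\mathrm{id}$, and define
$$q(g)=\frac1m\sum_{i}v\big(f_i(g)f(g)^{-1}\big).$$
The calculation giving (2.2) shows that
$$(\omega_f+\delta q)(g,g')=\frac1m\sum_i v\big(f_{g'\cdot i}(g)\,f_i(g')\,f_i(gg')^{-1}\big),$$
which is bounded.

For $h\in H$ we have $f_i(h)f(h)^{-1}=t_i^{-1}\cdot ht_ih^{-1}$. This takes finitely many values because $t_i\in N$. So $q$ is bounded on $H$. Lemma 2.2 now gives a quasi-homomorphism $r=af\colon G\to H$ with $r|_H\approx\mathrm{id}_H$. ∎

## 6. Proof of Theorem E

Groups $G,G'$ are *quasi-isomorphic* if there are quasi-homomorphisms $\phi\colon G\to G'$ and $\psi\colon G'\to G$ such that $\{g^{-1}\psi\phi(g)\}$ and $\{g'^{-1}\phi\psi(g')\}$ are finite.

A group has (PH′) if it has finitely many cobounded isometric actions on hyperbolic spaces whose diagonal action on the $\ell^1$-product is metrically proper. It has (PH) if a finite-index subgroup has (PH′).

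A finitely generated group has (QT) if it acts isometrically on a finite $\ell^1$-product of quasi-trees so that orbit maps are quasi-isometric embeddings. It has (QT′) if the action can be taken diagonal.

We use three known facts.

* A group has (QT) if and only if a finite-index subgroup has (QT′). This is due to Button and to Bestvina–Bromberg–Fujiwara; see [TW, §1.2].
* (PH′) and (QT′) are invariant under quasi-isomorphism [W, Proposition 1.9].
* A direct product of two finitely generated groups has (PH), respectively (QT), if and only if both factors do. This is due to Tao and Wan [TW]; see [W, §5.3].

**Part 1.** Let $\phi,\psi$ be as above. It suffices to show that each finite-index subgroup $G_0\le G$ is quasi-isomorphic to a finite-index subgroup of $G'$.

By Lemma 2.1(a) and (b), there is a small subgroup $\Delta$ of $G$ containing the defects of $\psi$ and all elements $g^{-1}\psi\phi(g)$. By Lemma 2.1(c), $G_0$ is quasi-isomorphic to $G_0\Delta$.

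The map $\psi$ is a homomorphism modulo $\Delta$, so $G_0'=\psi^{-1}(G_0\Delta)$ is a finite-index subgroup of $G'$. Since $\psi\phi(g)\in g\Delta$, we have $\phi(G_0\Delta)\subset G_0'$. Thus $\phi$ and $\psi$ restrict to a quasi-isomorphism between $G_0\Delta$ and $G_0'$.

**Part 2.** By [W, Theorem 1.4], $G$ is quasi-isomorphic to $H\times Q$. Apply Part 1 and the fact about direct products.

**Part 3.** We use the following result [CCMT, Proposition 4.6]. Let $G=K\rtimes\langle t\rangle$ with $t$ of infinite order, and write $\alpha(k)=tkt^{-1}$. Suppose that a symmetric set $A\subset K$ containing $1$ satisfies
$$\alpha(AA)\subset A,\qquad \bigcup_{n\ge0}\alpha^{-n}(A)=K.$$
Then the Cayley graph of $G$ with respect to $A\cup\{t^{\pm1}\}$ is hyperbolic.

Take $G=H*\langle t\rangle$. Then $G=K\rtimes\langle t\rangle$, where $K$ is the free product of the groups $t^nHt^{-n}$, $n\in\mathbb Z$. Since $H$ is countable, it has a symmetric subadditive length function $\ell$ with finite balls, with $\ell(1)=0$ and $\ell(h)\ge1$ for $h\ne1$.

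For $k\in K$ with normal form $\prod_i t^{n_i}h_it^{-n_i}$, put
$$\|k\|=\sum_i2^{-n_i}\ell(h_i).$$
This function is symmetric and subadditive, and $\|\alpha(k)\|=\|k\|/2$. Therefore
$$A=\{k\in K:\text{ all }n_i\ge0\text{ and }\|k\|\le1\}$$
satisfies the hypotheses above. It gives a hyperbolic Cayley graph $\Gamma_+$ of $G$. Exchanging $t$ and $t^{-1}$ gives a second one, $\Gamma_-$. Both actions are vertex-transitive, so they are cobounded.

Suppose that $g=kt^j$ has length at most $R\in\mathbb N$ in both graphs. From $\Gamma_+$, we get that $|j|\le R$ and that $k$ is a product of at most $R$ elements of $\alpha^{-R}(A)$. Hence all $n_i\ge-R$ and $\|k\|\le R2^R$. From $\Gamma_-$, we get that all $n_i\le R$.

It follows that $\sum_i\ell(h_i)\le R4^R$. Only finitely many $g$ satisfy these bounds. So the action on $\Gamma_+\times\Gamma_-$ is proper, and $H*\mathbb Z$ has (PH′).

The Heisenberg group $H$ is a central extension of $\mathbb Z^2$ with unbounded Euler class, so it does not have (PH) [TW, Theorem 1.1]. It is a retract of the finitely presented group $H*\mathbb Z$, which has (PH′).

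**Part 4.** Let $H=F_2$ and $G=F_2\times\mathbb Z/2$. Let $G'\cong F_2$ be the graph of a surjection $F_2\to\mathbb Z/2$. Then $H\cap G'\cong F_3$ has trivial FC-centre. A quasi-retraction $G'\to H\cap G'$ is tame, so it would be a surjective homomorphism $F_2\to F_3$. This is impossible. ∎
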